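# Growing a rank-one box: a short proof of the minimal prime theorem for a pair of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Herzog, Hibi and Qureshi determined the minimal primes of the binomial edge ideal of a pair of graphs. We give a self-contained proof of about one page. It rests on one observation: in a matrix satisfying the equations, a maximal nowhere-zero box of rank one is surrounded by zeros. As a by-product, we obtain a local test for minimality and correct the classification in the $3\times n$ case.

## 1. The theorem

Let $G_1$ and $G_2$ be simple graphs on $[m]$ and $[n]$. Let $K$ be any field, $X=(x_{ik})$ an $m\times n$ matrix of indeterminates, and $S=K[X]$.

A *square* is a set of positions $\sigma=\{i,j\}\times\{k,l\}$ with $i<j$ and $k<l$. It has four sides, two diagonals, and a minor $p_\sigma=x_{ik}x_{jl}-x_{il}x_{jk}$. It is a *cell* if $\{i,j\}\in E(G_1)$ and $\{k,l\}\in E(G_2)$. The binomial edge ideal of the pair is
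$$J=J_{G_1,G_2}=(p_\sigma:\ \sigma\text{ a cell}).$$

A set $W\subseteq[m]\times[n]$ is *admissible* if every cell that meets $W$ has a side contained in $W$.

Regard $[m]\times[n]$ as the Cartesian product graph: two positions are adjacent if they agree in one coordinate and are adjacent in the other. The *blocks* of $W$ are the connected components of the complement of $W$. Let $\Sigma_W$ be the set of squares contained in a block, and put
$$P_W=(x_{ik}:(i,k)\in W)+(p_\sigma:\sigma\in\Sigma_W).$$
The set $\Sigma_W$ is called $\widehat W^c$ in [1], where it is described differently. We check that the descriptions agree at the end of Section 2.

**Theorem 1** (Ene–Herzog–Hibi–Qureshi [1, Theorem 2.7]).

(a) *Every minimal prime of $J$ equals $P_W$ for some admissible set $W$.*

(b) *Let $W$ be admissible. Then $P_W$ is a minimal prime of $J$ if and only if, for every admissible $V\subsetneq W$, some square in $\Sigma_V\setminus\Sigma_W$ has no side in $W$.*

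The graphs are assumed connected in [1]. We do not need this.

### Earlier work

The only proof for arbitrary pairs that I know of is the one in [1]. It has four main ingredients:

1. the saturation formula $J:(\prod x_{ik})^\infty=I_2(X)$, proved from a syzygy by induction on the lengths of two paths;
2. a separate induction on chains of cells, showing that the cells avoiding $W$ fall into product families;
3. a decomposition of the minimal primes of a sum of ideals in disjoint sets of variables;
4. the primality of $I_2(X)$ and of $P_W$, which is taken as known.

Several special cases have their own proofs. The case where $G_1$ is an edge is due to Herzog, Hibi, Hreinsdóttir, Kahle and Rauh [2]; see also Ohtani [6]. Rauh [7] treats complete $G_1$ by comparing proportional columns over an algebraically closed field and then descending to $K$. Hoşten and Sullivant [4] treat two paths, using rectangles and the theory of lattice basis ideals. Related families of ideals are handled by saturation arguments in [3] and [9].

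### What is new

The new step is the proof of Lemma 2. It obtains the shape of a block and the rank condition on it together, from a single maximal choice. This replaces both inductions (1) and (2). Applying the lemma over the fraction field of $S/P$ removes (3). We prove (4) by a standard monomial-map argument (compare [8]), which also gives the membership test needed for (b). The proof quotes no outside result. It uses no saturation, Gröbner basis, Nullstellensatz or descent.

Two earlier ideas are close to Lemma 2. Comparing proportional rows or columns appears in [7]. The assertion about shape is a relative of the characterization of boxes in product graphs by the square property [5].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 contain two further results, which I believe are new in this generality.

## 2. Proof of Theorem 1

A *solution* is an $m\times n$ matrix, over any field, on which the minors of all cells vanish.

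A set contains a side of a square exactly when it meets both diagonals. So $W$ is admissible exactly when it meets both diagonals or neither diagonal of each cell. Hence **the admissible sets are the zero sets of solutions**. Indeed, in an equation $a_{ik}a_{jl}=a_{il}a_{jk}$ both products vanish or neither does. Conversely, if $W$ is admissible, then the matrix with $0$ on $W$ and $1$ elsewhere is a solution.

A *box* is a nonempty set $R\times C$, where $R$ and $C$ induce connected subgraphs of $G_1$ and $G_2$.

**Lemma 2.** *Let $A=(a_{ik})$ be a solution with zero set $W$. Then every block of $W$ is a box on which $A$ has rank one.*

*Proof.* Fix a position outside $W$. Consider the boxes containing it on which $A$ is nowhere zero and has rank one. The position itself is such a box. Choose a maximal one, $R\times C$.

Let $j\notin R$ be adjacent to some $i\in R$. For adjacent $k,l\in C$, the cell $\{i,j\}\times\{k,l\}$ gives
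$$a_{jk}/a_{ik}=a_{jl}/a_{il}.$$
Since $C$ is connected, there is a scalar $\lambda$ with $a_{jk}=\lambda a_{ik}$ for all $k\in C$. If $\lambda\ne0$, we could add $j$ to $R$. So $\lambda=0$.

The same holds for columns. Thus all outside neighbours of the connected set $R\times C$ lie in $W$, and $R\times C$ is the block of the chosen position. ∎

**Step 1: the ideals $P_W$.** Let $W$ be admissible. Define a $K$-algebra map $\varphi$ from $S$ to a polynomial ring in new variables $s_{B,i},t_{B,k}$ by
$$\varphi(x_{ik})=\begin{cases}0&\text{if }(i,k)\in W,\\ s_{B,i}\,t_{B,k}&\text{if }(i,k)\text{ lies in the block }B.\end{cases}$$
Clearly $P_W\subseteq\ker\varphi$. The kernel is spanned by the monomials with image zero, which lie in $P_W$, and by the differences of two monomials with the same nonzero image.

Two such monomials have, in each block, the same multiset of row indices and the same multiset of column indices. So one is obtained from the other by repeatedly exchanging the column indices of two factors from one block. Blocks are boxes by Lemma 2, so each exchange stays in the block and preserves the class modulo $P_W$. Therefore $P_W=\ker\varphi$, and $P_W$ is prime.

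From $\varphi$ we read off
$$x_{ik}\in P_W\iff(i,k)\in W,\tag{1}$$
$$p_\sigma\in P_W\iff\sigma\text{ has a side in }W,\ \text{ or }\ \sigma\in\Sigma_W.\tag{2}$$
For (2), both terms of $p_\sigma$ map to zero exactly when $W$ meets both diagonals. They have the same nonzero image exactly when all four corners lie in one block.

A cell either has a side in $W$, or avoids $W$ and then lies in one block. So $J\subseteq P_W$.

**Step 2: part (a).** Let $P\supseteq J$ be prime, and let $V=\{(i,k):x_{ik}\in P\}$. The image of $X$ over the fraction field of $S/P$ is a solution with zero set $V$. Hence $V$ is admissible, and Lemma 2 gives $P_V\subseteq P$. By Step 1, $P_V$ is a prime containing $J$. So if $P$ is minimal, then $P=P_V$.

**Step 3: part (b).** By Steps 1 and 2, $P_W$ fails to be minimal exactly when $P_V\subsetneq P_W$ for some admissible $V$. By (1) and (2), this inclusion says that $V\subsetneq W$ and that every square in $\Sigma_V\setminus\Sigma_W$ has a side in $W$. ∎

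**Agreement with the notation of [1].** In [1], the cells avoiding $W$ are grouped into classes joined by chains of intersecting cells. Each class is written as $E(H_1)\times E(H_2)$ with $H_1,H_2$ connected. Then $\widehat W^c$ consists of all squares in the sets $V(H_1)\times V(H_2)$.

Such a chain stays in one block. In a block $R\times C$ with $|R|,|C|\ge2$, any two adjacent positions lie in a common cell of the block. So its cells form one class, namely $E(G_1[R])\times E(G_2[C])$. The other blocks contain no squares. Hence $\widehat W^c=\Sigma_W$, and our $P_W$ is that of [1].

## 3. A local test for minimality

Theorem 1(b) ranges over all admissible subsets of $W$. We now replace it by conditions that can be read directly from the blocks. Tests of this kind were known for complete $G_1$ [2, 7] and for two paths [4]. The two modifications of $W$ used below extend those in [4, Section 2].

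Two positions *touch* if, in each coordinate, they are equal or adjacent. Two sets touch if they contain touching positions. We use the following fact.

> (F) The families of blocks of admissible sets are exactly the families of pairwise non-touching boxes.

Indeed, let $W$ be admissible. Two touching positions outside $W$ are equal, are adjacent, or form a diagonal of a cell, which then avoids $W$. In each case they lie in one block.

Conversely, take pairwise non-touching boxes. If a diagonal of a cell lies in their union, then it lies in one box, and so does the whole cell. Hence the complement of the union is admissible, and the boxes are its blocks.

**Theorem 3.** *Let $W$ be admissible. Then $P_W$ is a minimal prime of $J$ if and only if both of the following hold.*

- **(M1)** *Every $w\in W$ touches a block not contained in the row of $w$, and a block (possibly the same one) not contained in the column of $w$.*
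- **(M2)** *Every box obtained from a block $B$ by adding one row or one column touches a block other than $B$.*

*Proof.* Suppose (M1) fails at $w$, say because all blocks touching $w$ lie in its row. Their union with $\{w\}$ is a box in that row, and it touches no remaining block. By (F), $V=W\setminus\{w\}$ is admissible and $\Sigma_V=\Sigma_W$.

Suppose (M2) fails for a box $D\supsetneq B$. By (F), replacing $B$ by $D$ gives the blocks of an admissible set $V\subsetneq W$. Every square in $\Sigma_V\setminus\Sigma_W$ has a side in $D\setminus B\subseteq W$.

In both cases $P_W$ is not minimal, by Theorem 1(b).

Conversely, suppose $P_W$ is not minimal. Choose an admissible $V\subsetneq W$ such that every square in $\Sigma_V\setminus\Sigma_W$ has a side in $W$. Let $D$ be a block of $V$ that meets $W$. Every block of $W$ lies in a block of $V$. So by (F), every block of $W$ that touches $D$ lies in $D$. There are three cases.

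*Case 1: $D$ contains no block of $W$.* Then (M1) fails at every position of $D$.

*Case 2: $D$ contains exactly one block $B$ of $W$.* Then $B\ne D$. The row and column sets of $D$ are connected, so $B$ can be enlarged by one row or column to a box inside $D$. This violates (M2).

*Case 3: $D$ contains positions $u,v$ from different blocks of $W$.* First note:

> (∗) Two positions of $D\setminus W$ that share neither a row nor a column lie in the same block of $W$.

Indeed, they form a diagonal of a square in $\Sigma_V$. This square has no side in $W$, so it belongs to $\Sigma_W$.

By (∗) and symmetry, we may write $u=(i,k)$ and $v=(i,l)$. Suppose $(j,h)\in D\setminus W$ with $j\neq i$. After possibly exchanging $u$ and $v$, we have $h\ne k$. By (∗), the block of $u$ contains $(j,h)$. Being a box, it contains $(j,k)$. By (∗) again it contains $v$, a contradiction.

So $D\setminus W$ lies in row $i$. Row $i$ of $D$ is connected and contains $u$ and $v$, so it also contains some $w\in W$. Then (M1) fails at $w$. ∎

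## 4. The case $3\times n$

Let $G_1$ be the path with edges $\{1,2\}$ and $\{2,3\}$. For $T\subseteq[n]$ and a set $\mathcal B$ of components of $G_2-T$, put, as in [1],
$$W_{T,\mathcal B}=([3]\times T)\cup\bigcup_{C\in\mathcal B}(\{2\}\times C).$$
This set is admissible by (F). Each component $C\notin\mathcal B$ gives a block $[3]\times C$; we call a block of this shape *full*. Each $C\in\mathcal B$ gives the two blocks $\{1\}\times C$ and $\{3\}\times C$.

**Corollary 4.** *The minimal primes of $J$ are the ideals $P_{W_{T,\mathcal B}}$ such that:*

- (i) *every $a\in T$ has neighbours in at least two components of $G_2-T$;*
- (ii) *every $a\in T$ has a neighbour in a component that is not in $\mathcal B$;*
- (iii) *every $C\in\mathcal B$ has at least two vertices.*

*Proof.* Let $P_W$ be minimal. Anything touching $[3]\times C$ also touches $\{2\}\times C$. So by (M2), every block meeting row 2 is full. Every other block lies in row 1 or in row 3.

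If $(1,a)$ or $(3,a)$ lies in $W$, then by (M1) it touches a full block. That block misses column $a$ but touches all three of its positions, so $[3]\times\{a\}\subseteq W$. Let $T$ be the set of these $a$.

For a component $C$ of $G_2-T$, the block containing $\{1\}\times C$ has column set $C$. Either this block is full, or $\{2\}\times C\subseteq W$. Hence $W=W_{T,\mathcal B}$ for some $\mathcal B$.

Now apply Theorem 3 to an arbitrary $W_{T,\mathcal B}$. Condition (M1) on $[3]\times T$ is equivalent to (ii), and on the rest of $W_{T,\mathcal B}$ it is equivalent to (iii). Assume (ii). Then (M2) holds for $\{1\}\times C$, because an added row touches $\{3\}\times C$ and an added column touches a full block. The same applies to $\{3\}\times C$. For the full blocks, (M2) is then equivalent to (i). ∎

In place of (ii), Theorem 3.3 of the arXiv version of [1] requires that no $a\in T$ have neighbours in two members of $\mathcal B$. That condition omits some minimal primes.

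For example, let $G_2$ have edges $12,23,34,45,36$. Take $T=\{3\}$ and $\mathcal B=\{\{1,2\},\{4,5\}\}$. This choice satisfies (i)–(iii) but not the condition in [1]. It gives the prime
$$P=(x_{21},x_{22},x_{23},x_{24},x_{25},x_{13},x_{33})\supseteq J.$$

Its minimality can also be checked directly. In $S_P$, the two generators of $J$ on columns $1,2$ generate $(x_{21},x_{22})$, because $x_{11}x_{32}-x_{12}x_{31}$ is a unit. Likewise, columns $4,5$ give $x_{24}$ and $x_{25}$. Then columns $2,3$ give $x_{23}$, and columns $3,6$ give $x_{13}$ and $x_{33}$. Hence $JS_P=PS_P$.
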